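# Strategic communication of narratives: Comparative statics for any number of draws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauch, Dolgopolov and Foerster (2026) study cheap talk about which of $K$ public draws are informative. For $K=3$ and biases $b\in\{0,1,3\}$, they show that the receiver's downward adjustment and the sender's exaggeration increase with the bias, and that net persuasion is hump-shaped. We determine how far these predictions extend in their urn game. Averaged over histories, all three hold for every $K\ge3$. History by history, the receiver prediction holds exactly for $3\le K\le8$, and the sender prediction holds for $3\le K\le6$ and fails for every larger $K$. The receiver's adjustment is non-decreasing over all biases $0,\dots,6$, with exactly two exceptions: nine or more draws that are all black, and three draws of which exactly one is red. The bound $6$ is sharp.

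*Keywords:* Narratives, model uncertainty, cheap talk, comparative statics

*JEL:* C72, D81, D82, D83

## 1 Introduction

A listener who knows that a narrator is biased should discount her advice, and one expects a larger discount when the bias is larger. Bauch, Dolgopolov and Foerster (2026, henceforth BDF) derive this prediction in an urn game and test it in the laboratory. Their Propositions 3–5 concern the receiver's adjustment, the sender's exaggeration, and the difference between the two. The proofs list the equilibria for three draws and three values of the bias.

This leaves open whether the predictions are special to those values. The question is delicate because the predicted quantities are averages over the most informative equilibria. This set changes with the bias, and its size can be doubly exponential in the number of draws.

We answer the question for every number $K\ge3$ of draws, keeping the urn, the prior and the payoffs of BDF. Theorem 1 lists all histories at which the receiver's adjustment fails to be monotone over the biases $0,\dots,6$. Theorem 2 shows that the history-wise sender prediction breaks down exactly from $K=7$ on. Theorems 1–3 together show that all three predictions hold for every $K\ge 3$ once histories are averaged. Unrestricted monotonicity is therefore false, and one counterexample already has three draws.

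The proofs rest on two steps. Inequalities valid for all posteriors reduce the possible equilibrium actions to a short list that does not depend on $K$. A counting argument then shows that the equilibria which work against the predictions form an exponentially small share of the most informative ones.

**Related literature.** The game and the quantities we study are due to BDF. They build on Bauch and Foerster (2024), who combine the narratives of Schwartzstein and Sunderam (2021) with the cheap talk of Crawford and Sobel (1982). Bauch and Foerster obtain interval equilibria and comparative statics for the number of induced actions. They assume real actions, strictly concave payoffs and single crossing across all models. The urn game has discrete actions and a payoff floor, so we argue directly. Our Lemma 3(i) is a quantitative version of their hedging property.

Colo (2021) studies cheap talk about models with a max-min receiver in a different setting. Kartik, Ottaviani and Squintani (2007) obtain inflated language from credulity or lying costs. To our knowledge, the predictions of BDF have previously been proved only for $K=3$ and $b\in\{0,1,3\}$.

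Section 2 presents the game and its equilibria, Section 3 states the results, and Section 4 concludes. The proofs are in the appendices.

## 2 Theory

### 2.1 Model

The state $\theta$ is uniform on $\{0,\dots,10\}$. A sender (she) and a receiver (he) observe a history $h$ of $K\ge3$ draws, of which $R$ are red and $B=K-R$ are black. We call $h$ *mixed* if $R,B\ge1$.

A *model* is a set $m\in M=2^{\{1,\dots,K\}}$. Draws are independent given $\theta$. Those in $m$ are red with probability $\theta/10$, and the others with probability $1/2$. Only the sender knows the true model. Model $m$ has *type* $(r,s)$ if it contains $r$ red and $s$ black draws. Its posterior is
$$p_\theta\propto\theta^r(10-\theta)^s,\qquad 0^0=1.$$

**Payoffs.** The receiver chooses $a\in\{0,\dots,10\}$, and the sender has an integer bias $b\ge0$. For $x\in\mathbb Z$ and non-empty $C\subseteq M$, put
$$w_x(\theta)=\max\{13-3|\theta-x|,0\},\qquad V_m(x)=\sum_\theta p_\theta w_x(\theta),\qquad W_C(x)=\min_{m\in C}V_m(x).$$
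In hundreds of points, the receiver's expected payoff under $m$ is $V_m(a)$ and the sender's is $V_m(a-b)$.

The *bliss point* $\beta(m)$ maximizes $V_m$. A receiver who knows only that the model lies in $C$ takes the max-min action $\rho(C)$, which maximizes $W_C$ (Gilboa and Schmeidler, 1989). In both cases ties are broken towards $5$, the rule that BDF state for bliss points.

**Equilibrium concept.** An equilibrium is a partition of $M$ into *cells* $C$ with distinct actions $\rho(C)$, such that under each model the sender weakly prefers the action of its own cell to those of the other cells. We do not assume that cells are intervals. The increasing list of actions is the *menu*. Let $N(h,b)$ be the largest number of cells in an equilibrium, and let $\Gamma(h,b)$ be the set of equilibria that attain it.

**Recommendations.** Following Assumption 1 of BDF, the sender labels cell $C$ with a model in $C$ whose bliss point
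$$c(C,b)\in\operatorname*{arg\,max}_{a\in\beta(C)}W_C(a-b)$$
is best for her in the worst case. This bliss point is her *recommendation*. BDF need no rule for ties here. We let her recommend $\rho(C)+b$ whenever it is among the maximizers, and other ties may be broken arbitrarily.

In an equilibrium, write $\rho(m)$ and $c(m)$ for the action and recommendation of the cell containing $m$. Averaging uniformly over $\Gamma(h,b)$ and $M$, the receiver's adjustment and the sender's exaggeration are
$$\Delta^R(h,b)=\mathbb E[c-\rho],\qquad \Delta^S(h,b)=\mathbb E[c-\beta].$$
Their uniform averages over the $2^K$ histories are $\Delta^R(b)$ and $\Delta^S(b)$.

### 2.2 Equilibrium analysis

Communication stays coarse however many draws are observed.

**Proposition 1** (Equilibria). *Let $K\ge3$.*

1. *At $b=0$, the only element of $\Gamma(h,0)$ is the partition by bliss points.*
2. *At $b=1$, the menus in $\Gamma(h,1)$ are as follows.*
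   - *If $B=0$, the only menu is $(5,8)$.*
   - *If $R=0$, they are $(1,4)$, $(1,5)$, $(2,5)$ and, when $K\ge9$, also $(0,3)$.*
   - *If $h$ is mixed, then $N(h,1)=3$ and every menu has one of the forms*
$$(0\text{ or }1,\ 3,\ 7\text{ or }8),\qquad(1\text{ or }2,\ 4,\ 8),\qquad(1\text{ or }2,\ 5,\ 7\text{ or }8).\tag{1}$$
3. *At $b=2$, we have $N(h,2)\le2$, and equality requires $R\ge3$ and $B\ge1$.*
4. *For $3\le b\le6$, we have $N(h,b)=1$.*

By part 1, $\Delta^R(h,0)=\Delta^S(h,0)=0$.

## 3 Results

### 3.1 Receiver behavior

**Theorem 1** (Receiver). *Let $K\ge3$ and let $h$ be any history.*

1. *$\Delta^R(h,0)<\Delta^R(h,1)$, unless $R=0$ and $K\ge9$, in which case the inequality is reversed.*
2. *$\Delta^R(h,1)<\Delta^R(h,2)$, unless $(R,B)=(1,2)$, in which case the inequality is reversed.*
3. *Without exception, $\Delta^R(h,2)\le\Delta^R(h,3)\le\dots\le\Delta^R(h,6)$ and $\Delta^R(h,1)<\Delta^R(h,3)$.*
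4. *On average over histories,*
$$0=\Delta^R(0)<\Delta^R(1)<\Delta^R(2)<\Delta^R(3)\le\Delta^R(4)\le\Delta^R(5)\le\Delta^R(6).$$

Thus the conclusion of Proposition 3 of BDF holds at every history containing a red ball. It holds at all histories if and only if $K\le8$.

Both exceptions come from gaps between bliss points. If all draws are black, no model has bliss point $3$ or $4$. In the equilibrium with menu $(0,3)$, the sender then recommends $2$ while the receiver chooses $3$.

If $(R,B)=(1,2)$, no model has bliss point $6$ or $7$, and
$$\Delta^R(h,b)=0,\ \tfrac7{32},\ 0,\ 3\qquad\text{for } b=0,1,2,3.$$
This corrects a remark of BDF that the adjustment is the same for all $b\ge2$. The recommendation moves with the bias even when no information is transmitted. Their three treatments are unaffected.

The range of biases cannot be enlarged. From $b=7$ on, the payoff floor can leave the sender indifferent between all actions on the menu.

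**Proposition 2** (Sharpness). *If $R=0$ and $K$ is large enough, then $\Delta^R(h,7)<\Delta^R(h,6)$ and $N(h,7)>N(h,6)$.*

In particular, the monotonicity of $N(h,b)$ stated in Proposition 2 of BDF needs a bound on the bias.

### 3.2 Sender behavior

**Theorem 2** (Sender). *Let $K\ge3$.*

1. *The inequalities $\Delta^S(h,0)<\Delta^S(h,1)<\Delta^S(h,3)$ hold at all histories if and only if $K\le6$. If $K\ge7$ and all draws are red, then $\Delta^S(h,1)<0$.*
2. *For every $K\ge3$, $\Delta^S(0)<\Delta^S(1)<\Delta^S(3)$.*

### 3.3 Persuasiveness

Net persuasion is $\Pi(b)=\Delta^S(b)-\Delta^R(b)$, the average of $\rho-\beta$.

**Theorem 3** (Persuasiveness). *For every $K\ge3$, $\Pi(1)>0$, whereas $\Pi(b)=0$ for $b\in\{0,3,4,5,6\}$.*

## 4 Conclusion

The three averaged hypotheses of BDF are predictions of their game for any number $K\ge3$ of draws. The history-wise predictions need more care: both hold up to six draws, and the receiver prediction holds up to eight. Our classification uses the ten-ball urn, the uniform prior and the payoff schedule of the experiment. We do not classify the exceptions for other specifications.

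## References

Bauch, G., A. Dolgopolov and M. Foerster (2026). Strategic communication of narratives: An experiment. arXiv:2609.10074.

Bauch, G. and M. Foerster (2024). Strategic communication of narratives. arXiv:2410.23259.

Colo, P. (2021). Expert-based knowledge: Communicating over scientific models. MPRA Paper 110488.

Crawford, V. and J. Sobel (1982). Strategic information transmission. *Econometrica* 50, 1431–1451.

Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. *Journal of Mathematical Economics* 18, 141–153.

Karlin, S. (1968). *Total Positivity*. Stanford University Press.

Kartik, N., M. Ottaviani and F. Squintani (2007). Credulity, lies, and costly talk. *Journal of Economic Theory* 134, 93–116.

Schwartzstein, J. and A. Sunderam (2021). Using models to persuade. *American Economic Review* 111, 276–323.

## Appendix A. Preliminaries

We refer to models by their types and drop the subscript of $V$ when the model is clear. Exchanging colors gives $V_{s,r}(x)=V_{r,s}(10-x)$. We use every statement below in this reflected form as well.

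Table 1 gives the expected payoffs we need. Each entry is a ratio of two integer sums of at most eleven terms, rounded to three decimals.

**Table 1.** The values $V_{r,s}(x)$.

| $(r,s)$ | $x=-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| (0,0) | 1.091 | 2.000 | 3.182 | 4.091 | 4.727 | 5.091 | 57/11 | 57/11 | 57/11 | 5.091 | 4.727 |
| (0,1) | 2.073 | 3.673 | 5.636 | 6.818 | 7.273 | 7.055 | 6.218 | 57/11 | 4.145 | 3.127 | 2.182 |
| (0,2) | 2.826 | 4.862 | 7.247 | 8.325 | 8.312 | 7.408 | 5.797 | 4.169 | 2.836 | 1.797 | 1.039 |
| (0,3) | 3.447 | 5.783 | 8.417 | 9.252 | 8.744 | 7.273 | 5.141 | 3.248 | 1.920 | 1.045 | 0.512 |
| (0,4) | 3.961 | 6.502 | 9.284 | 9.824 | 8.870 | 6.969 | 4.506 | 2.527 | 1.314 | 0.621 | 0.261 |
| (0,5) | 4.388 | 7.070 | 9.939 | 10.176 | 8.842 | 6.627 | 3.959 | 1.984 | 0.913 | 0.378 | 0.137 |
| (0,6) | 4.745 | 7.524 | 10.446 | 10.390 | 8.740 | 6.300 | 3.504 | 1.577 | 0.645 | 0.235 | 0.074 |
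| (0,7) | 5.046 | 7.892 | 10.845 | 10.515 | 8.607 | 6.005 | 3.130 | 1.268 | 0.463 | 0.148 | 0.040 |
| (0,8) | 5.300 | 8.193 | 11.165 | 10.581 | 8.464 | 5.746 | 2.823 | 1.032 | 0.336 | 0.095 | 0.022 |
| (0,9) | 5.516 | 8.441 | 11.424 | 10.610 | 8.322 | 5.523 | 2.570 | 0.848 | 0.247 | 0.062 | 0.013 |
| (1,1) | 0.315 | 0.897 | 1.879 | 3.303 | 4.848 | 6.230 | 36/5 | 7.545 | 36/5 | 6.230 | 4.848 |
| (1,2) | 0.548 | 1.486 | 2.955 | 4.925 | 6.725 | 7.903 | 8.204 | 7.545 | 6.196 | 4.558 | 2.972 |
| (1,3) | 0.801 | 2.080 | 3.953 | 6.305 | 8.099 | 8.839 | 8.412 | 6.960 | 5.045 | 3.226 | 1.803 |
| (1,4) | 1.059 | 2.643 | 4.828 | 7.429 | 9.059 | 9.288 | 8.227 | 6.216 | 4.034 | 2.273 | 1.103 |
| (1,6) | 1.556 | 3.622 | 6.212 | 9.067 | 10.157 | 9.432 | 7.470 | 4.851 | 2.581 | 1.153 | 0.428 |
| (2,3) | 0.298 | 0.983 | 2.246 | 4.111 | 6.227 | 7.962 | 8.775 | 8.410 | 7.016 | 5.083 | 3.167 |

Here $57/11\approx5.182$. Each $V$ is positive on $\{-3,\dots,13\}$, and also at $-4$ if $r=0$.

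We use two standard facts (Karlin, 1968). Convolutions of log-concave sequences with interval support are log-concave. Convolution with such a sequence preserves the likelihood-ratio order. For $x<y$, they give the following rules.

- **Shift rule.** If $V(x)\ge V(y)>0$, then $V(x')\ge V(y')$ whenever $x'\ge x$, $y'\ge y$ and $x'<y'$.
- **Single crossing.** For $x,y\in\{-3,\dots,13\}$, the ratio $V_{r,s}(y)/V_{r,s}(x)$ is non-decreasing in $r$ and non-increasing in $s$.

Pairing $\theta$ with $10-\theta$ shows that $V(x)-V(10-x)$ has the sign of $s-r$ for $-3\le x\le4$. Hence $\beta\le5$ if $r\le s$. Also $\beta\ge1$ if $r\ge1$. The table and single crossing give
$$\beta(0,1)=2,\qquad\beta(0,s)=1\ \ (2\le s\le5),\qquad\beta(0,s)=0\ \ (s\ge6),$$
$$\beta(1,2)=\beta(2,3)=4,\qquad\beta(1,3)=\beta(1,4)=3.$$

**Lemma 1** (Ties). *If $m\neq\emptyset$, then $V_m$ has a unique maximizer. Moreover, for $-1\le x<y\le7$, the equality $V_m(x)=V_m(y)$ requires $r=s$ and $x+y=10$.*

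*Proof.* For $s=0$, $V$ is strictly increasing up to $8$. For $r=0$, use rows $(0,1)$ to $(0,9)$, single crossing, and the inequality $V(-1)<\min\{V(0),V(1)\}$, which holds for every model. Uniqueness of the maximizer for $s=0$ follows by reflection.

For $r,s\ge1$, let $G(x)=\sum_{\theta=1}^9\theta^r(10-\theta)^sw_x(\theta)$ and $n=r+s$. For $-1\le x\le10$, $G(x)$ is odd exactly when $x\in\{1,5,9\}$. Modulo $3$, it equals $(-1)^n$ times the number of points of $\{2,5,8\}$ within distance $4$ of $x$. So ties can occur only within the sets
$$\{-1,0,10\},\quad\{1,9\},\quad\{2,3,7,8\},\quad\{4,6\}.$$
Modulo $5$,
$$G(2)-G(3)\equiv\pm2(2^n+3^n+4^n),\qquad G(2)-G(7)\equiv\pm(1-3^n+4^n).$$
Neither vanishes for any residue of $n$ modulo $4$. Reflection, $V(-1)<V(0)$ and the sign rule above finish the proof. ∎

**Lemma 2** (Uniform inequalities).

(a) *If $r=0<s$, then $V(2)\ge7$, $V(3)\ge7-3p_0>4$ and $V(4)\ge1$. If moreover $s\ge5$, then $V(1)\ge10$.*

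(b) *If $1\le r\le s$, then $V(3)\ge6.23$ and $V(4)\ge4$. Moreover,*
$$V(4)\ge V(1)\Rightarrow V(5)>5.5,\qquad V(3)\ge V(0)\Rightarrow V(4)>5.5.$$

(c) *If $1\le r<s$, then*
$$V(2)\ge V(5)\Rightarrow V(2)>7.06,\qquad V(5)\ge V(3)\Rightarrow V(5)>7.2,$$
$$\beta=5\Rightarrow r\ge4\text{ and }V(7)>4.51.$$

(d) *For every model,*
$$\begin{aligned}
V(-1)\ge V(2)\text{ or }V(-2)\ge V(3)&\ \Rightarrow\ \beta=0,\\
V(0)\ge V(3)\text{ or }V(-1)\ge V(4)&\ \Rightarrow\ \beta\le1,\\
V(1)\ge V(4)&\ \Rightarrow\ \beta\le2\text{ and }s>3r,\\
V(-1)\ge V(6)&\ \Rightarrow\ \beta\le3.
\end{aligned}$$

*Proof.* We use a standard reweighting argument. Write $(r,s)=t+(u,v)$ with a base type $t$ and $u,v\ge0$, and put $g(\theta)=\theta^u(10-\theta)^v$. Suppose that $f\cdot(g-\kappa)\ge0$ on the support of the posterior of $t$, for some $\kappa>0$. Then $\mathbb E_t[fg]\ge\kappa\,\mathbb E_tf$. Hence $\mathbb E_tf>0$ implies $\mathbb E_{r,s}f>0$.

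(a) Here $g$ is non-increasing. Use base $(0,1)$ with $f=w_2-7$, $f=w_3-7+3\cdot\mathbf 1_{\theta=0}$ and $f=w_4-1$. Use base $(0,5)$ with $f=w_1-10$.

(b) If $r=s$, then $V(3)$ and $V(4)$ are the means of $(w_3+w_7)/2$ and $(w_4+w_6)/2$. Both functions are non-increasing in $|\theta-5|$. Base $(1,1)$, where $V(3)=1028/165$, gives $V(3)>6.23$ and $V(4)>7$. For $r<s$, use base $(r,r)$ with $f=w_3-6.23$ and $f=w_4-4$.

For the two implications, consider on $\theta=1,\dots,9$ the functions
$$\begin{aligned}
w_5-\tfrac12(w_4-w_1)-5.5&=(0,0,0,0,3,1,-0.5,-2,-4.5),\\
w_4-\tfrac12(w_3-w_0)-5.5&=(0,0,0,3,1,-0.5,-2,-4.5,-5.5).
\end{aligned}$$
They have positive means under $(1,1)$ and $(1,2)$, respectively. Since $u\le v$, we can take $\kappa=g(6)$. The second base covers $r<s$, and for $r=s$ we already have $V(4)>7$.

(c) If $u\le v$, then $g$ takes its four largest values on $\{1,\dots,9\}$ on one of the sets $J_j=\{j,\dots,j+3\}$, $j=1,2,3$. We can take $j=3$ if $u=v$.

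For the first implication, the function $(1-j/4)w_2+(j/4)w_5-7.06$ is positive exactly on $J_j$. Use base $(1,3)$ if $s\ge r+2$. Use base $(1,2)$ with $j=3$ if $s=r+1$.

For the second, use base $(1,2)$ and, for $j=1,2,3$ respectively,
$$f=w_3-w_5,\qquad f=\tfrac14(3w_3+w_5)-7.2,\qquad f=\tfrac14(w_3+3w_5)-7.2.$$
The case $j=1$ contradicts the premise, and the other two give the conclusion.

For the third, note that
$$V(4)-V(5)=3(p_1+\dots+p_4)-3(p_5+\dots+p_8)-p_9.$$
If $s\ge1.5r$, then $p_5\le p_4$, $p_6\le p_3$, $p_7\le p_2$, $p_8\le0.84p_1$ and $p_9\le p_1/3$, so the difference is positive. For type $(3,4)$ it is a positive multiple of $3(187100-169396)-729>0$. Hence $\beta=5$ requires $s<1.5r$ and $r\ge4$. In that case $p_4\ge1.05p_3$, $p_5\ge p_3$, $p_6\ge p_2$ and $p_7\ge p_1$. Therefore
$$\begin{aligned}
V(7)-4.51&\ge V(7)+\tfrac12\bigl(V(4)-V(5)\bigr)-4.51\\
&\ge-3.01(p_1+p_2)-2.01p_3+0.99(p_4+p_5)+3.99p_6+6.99p_7>0.
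\end{aligned}$$

(d) Both $w_{-1}-w_2$ and $w_{-2}-w_3$ are at most $w_0-w_1$ on $\theta\ge0$. With Lemma 1, this proves the first line. For $r=0$, the other lines follow from the table and the list of bliss points.

Let $r\ge1$. On $\theta\ge1$, both $w_0-w_3$ and $w_{-1}-w_4$ are at most $w_1-w_2$, and $\frac37(w_{-1}-w_6)\le w_3-w_4$. This proves the second and fourth lines.

For the third, put $d=V(1)-V(4)$ and $e=V(2)-V(3)$. Then
$$\begin{aligned}
d&=9(p_1-p_4)+3(p_2-p_3)-9p_5-7p_6-4p_7-p_8,\\
e-d&=6(p_4-p_1)+6p_5+4p_6+3p_7+p_8,\\
3e-d&=6(p_2-p_3)-2p_6+p_7+p_8.
\end{aligned}$$
If $s\le3r$, then $p_4\ge p_1$ and $p_3\ge p_2$, so $d<0$.

Now let $d\ge0$. If $p_4\ge p_1$, the second identity gives $e>0$. Otherwise $s>3.4r$. For $r\ge2$, this gives $p_3/p_2<0.96^2$ and $p_6/p_2<0.3^2$. For $r=1$, it gives $s\ge4$, so $p_3/p_2<0.88$ and $p_6/p_2\le3/16$. In both cases the third identity gives $e>0$. ∎

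**Lemma 3** (Actions and recommendations). *Let $C\subseteq M$ be non-empty, and write $\rho=\rho(C)$.*

(i) *If $\rho>a$, some $m\in C$ has $\beta(m)>a$ and $V_m(a)\le W_C(a+1)$. If $\rho<a$, some $m\in C$ has $\beta(m)<a$ and $V_m(a)\le W_C(a-1)$. In particular, $\min\beta(C)\le\rho\le\max\beta(C)$.*

(ii) *If $C$ contains a type $(0,s)$ with $s\le5$, then $\rho\ge1$. If $\emptyset\in C$, then $\rho\ge2$, and $\rho=5$ if also $V(5)\ge57/11$ throughout $C$.*

(iii) *Let $C$ contain type $(0,1)$. Then $2\le\rho\le7$. If all models in $C$ are non-empty with $r\le s$, then $\rho\le3$. If all have $V(2)\ge V(5)$, then $\rho=2$.*

(iv) *If $b\le3$ and $a\in\beta(C)\cap[\rho,\rho+b]$, then $c(C,b)\ge a$, with equality if $a=\rho+b$.*

(v) *$c(M,b)$ is non-decreasing for $0\le b\le6$.*

*Proof.* (i) The function $W_C$ is log-concave, so $\rho>a$ gives $W_C(a)\le W_C(a+1)$. A model attaining $W_C(a)$ therefore has $V(a)\le W_C(a+1)\le V(a+1)$. By Lemma 1, it has $\beta>a$ unless it is $\emptyset$ and $a=5$. In that case $W_C(5)=57/11$ and $\rho=5$, a contradiction. The second statement is the reflection of the first.

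(ii) and (iii). The claim $\rho=5$ is immediate. If any other bound failed, (i) would give a model that contradicts Lemma 2:

| Violation | Model given by (i) | Bound from Lemma 2 |
|---|---|---|
| $\rho<1$ | $\beta=0$, $V(1)\le9.939$ | $V(1)\ge10$ |
| $\rho<2$ | $\beta\le1$, $V(2)\le6.818$ | $V(2)\ge7$ |
| $\rho>7$ | $\beta\ge8$, $V(7)\le2.182$ | $V(7)>4$ |
| $\rho>3$ | $\beta\ge4$, $V(3)\le6.218$ | $V(3)\ge6.23$ |
| $\rho>2$ | $\beta\ge3$, $V(2)\le7.055$ | $V(2)>7.06$ |

(iv) On its support, $W_C$ increases strictly up to its first maximizer. If it has three consecutive maximizers, a model attaining the minimum at the middle one must be $\emptyset$, by Lemma 1. The maximizers are then $4,5,6$, and $\rho=5$. In every case, at most one maximizer lies below $\rho$. So $a$ is strictly better than any smaller recommendation if $a<\rho+b$. If $a=\rho+b$, it is optimal and is selected.

(v) The maximal value is positive because $5\in\beta(M)$. Suppose $b<b'$ and $c=c(M,b)>c'=c(M,b')$. The concave function $\log W_M$ has a non-positive chord slope on $[c'-b',c-b']$ and a non-negative one on $[c'-b,c-b]$. It is therefore constant on at least three points. By the proof of (iv), $W_M(4)=W_M(6)=57/11$. This is impossible, since $M$ contains type $(0,1)$ or $(1,0)$. ∎

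## Appendix B. Proof of Proposition 1

At bias $b$, a model compares the actions $a$ on the menu through the values $V(a-b)$. In particular, a non-empty model with $\beta=a-b$ lies in the cell with action $a$.

### B.1 No bias

The partition by bliss points is an equilibrium, by Lemma 3(i).

Take any equilibrium with menu $a_1<\dots<a_n$, and put $a_0=-\infty$, $a_{n+1}=\infty$. Cell $i$ contains a model with $\beta\ge a_i$. This model has $\beta<a_{i+1}$, unless it is $\emptyset$ and $(a_i,a_{i+1})=(4,5)$.

In that case, cell $i+1$ contains a non-empty model with $\beta\ge5$, so $R\ge1$. By Lemma 3(ii), cell $i$ contains a model with $V(5)<57/11$. It has $\beta\le4$ and is not of type $(0,1)$, so $B\ge2$. Thus type $(1,2)$ exists and $4\in\beta(M)$.

Hence each interval $[a_i,a_{i+1})$ contains a bliss point. By reflection, so does each $(a_{i-1},a_i]$. It follows that $n\le|\beta(M)|$, with equality only if the menu is $\beta(M)$. Then every non-empty model lies in the cell of its bliss point. If $\emptyset$ were in the cell with action $4$ or $6$, Lemmas 2(b) and 3(ii) would give that cell the action $5$. This proves part 1.

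### B.2 Bias one

No action exceeds $8$. Indeed, a cell with action $9$ would contain $(1,0)$, and one with action $10$ would contain $(2,0)$, contrary to Lemma 3(ii)–(iii).

By Lemma 3(i), successive actions differ by at least two, except possibly for the pair $(5,6)$. The pair $(0,2)$ is impossible because $V(-1)<V(1)$. So at most one action is $2$ or less.

**All draws red.** Every non-empty model has $\beta\ge8$ and chooses the highest action. The only informative candidate is $\{\emptyset\},M\setminus\{\emptyset\}$. It is an equilibrium with menu $(5,8)$ and recommendations $5$ and $9$. Thus
$$\Delta^R(h,1)=1-2^{-K},\qquad\Delta^S(h,1)=2^{-K}\Bigl(K-\sum_{r\ge6}\tbinom Kr\Bigr).\tag{2}$$

**All draws black.** Only the cell containing $\emptyset$ can have an action above $2$, so there are at most two cells. In an informative equilibrium, the upper cell consists of the types $(0,s)$ with $s\le j$, where $j<K$. Table 1 gives:

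| Candidate menu | (0,3) | (1,3) | (0,4) | (1,4) | (2,4) | (0,5) | (1,5) | (2,5) |
|---|---|---|---|---|---|---|---|---|
| $j$ | 8 | 3 | 4 | 2 | 1 | 2 | 1 | 0 |
| Max-min action of upper cell | 3 | 4 | 3 | 4 | 5 | 4 | 5 | 5 |

The four consistent candidates are equilibria when $K>j$, since Lemma 3 gives the required lower action. The adjustment $c-\rho$ is zero except in two cells. In the upper cell of $(1,4)$ it is $1$. In the upper cell of $(0,3)$ it is $-1$, because the available bliss points are $0,1,2,5$ and $W_C(1)=4.091>2.823=W_C(4)$. Hence, for a uniformly drawn model,
$$\Delta^R(h,1)=\begin{cases}\frac13\Pr(s\le2)&\text{if }3\le K\le8,\\[2pt]-\frac14\Pr(3\le s\le8)&\text{if }K\ge9.\end{cases}\tag{3}$$

**Mixed histories: possible menus.** Four restrictions hold in every equilibrium.

1. *Action $3$ can be followed only by $7$ or $8$.* Its cell contains $(0,1)$. A smaller successor would give $V(2)\ge V(5)$ throughout the cell, contrary to Lemma 3(iii).

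2. *Action $4$ can be followed only by $8$.* If it has a successor, its cell contains $(0,1)$ and satisfies $V(3)\ge V(7)$, so $r\le s$ throughout. By Lemma 3(iii), the cell contains $\emptyset$. This model would deviate to action $6$ or $7$.

3. *Action $6$ has no successor.* Otherwise its cell contains $(1,1)$ and satisfies $V(5)\ge V(7)$, so it contains no type $(r,0)$ with $r\ge1$. Lemma 3(i) gives a model in it with $\beta\ge6$ and $V(5)\le7.2$, contrary to Lemma 2(c).

4. *Action $5$ is not followed by $6$.* Otherwise the top cell consists of the non-empty models with $\beta\ge5$. Lemma 3(i) gives one with $\beta\le6$ and $V(7)\le W_C(6)\le6.218$. By Lemma 2(b), it has $r<s$. Lemma 2(c) then gives $R\ge4$ and $V(7)>4.51$. But $W_C(6)\le V_{4,0}(6)=4.506$.

It follows that there are at most three cells. With three cells, the lowest action is at most $2$ and the middle action is $3$, $4$ or $5$. We call the middle action the *kind* of the equilibrium.

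A lowest action $0$ requires $B\ge6$. In kinds 4 and 5, the lowest cell would then contain $(0,5)$, contrary to Lemma 3(ii). This leaves the menus (1).

**Mixed histories: existence.** Let $E$ be the set of non-empty models with $r=s$. For $X\subseteq E$, let $T_X$ consist of $X$ and all models with $r>s$.

Since $T_X$ contains $(1,0)$, its action is at most $8$. Its models with $\beta\le6$ have $V(7)\ge6.23>V_{1,0}(6)$. By Lemma 3(i), $\rho(T_X)\in\{7,8\}$.

- *Suppose $\rho(T_X)=7$.* Let the lowest cell be $\{m:V(1)>V(4)\}$, let the top cell be $T_X$, and put the rest in the middle. The lowest action is $2$, by the shift rule and Lemma 3(iii). The middle action is $5$, by Lemmas 2(b) and 3(ii). Since $V(6)-V(4)$ has the sign of $r-s$, this is an equilibrium with menu $(2,5,7)$.

- *Suppose $\rho(T_X)=8$ and $B\ge3$.* Take instead the lowest cell $\{m:V(0)>V(3)\}$. It contains $(0,3)$ and has action $1$, by Lemmas 2(d) and 3(ii). The middle cell contains $\emptyset$ and $(0,2)$, and Lemma 2(b) gives it $W_C(4)=57/11$. So its action is $4$. This is an equilibrium with menu $(1,4,8)$.

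- *Suppose $\rho(T_E)=8$ and $B\le2$.* Then $W_{T_E}(7)<W_{T_E}(8)$, so the minimum at $7$ is attained by a model with $r>s$. Hence $\rho(T_\emptyset)=8$. Rows $(0,1)$, $(1,2)$, $(2,3)$ and single crossing show that
$$B\le2\text{ and }r>s\quad\Rightarrow\quad V(7)>V(4).\tag{4}$$
The first construction with $X=\emptyset$ is therefore an equilibrium with menu $(2,5,8)$.

Thus $N(h,1)=3$, which proves part 2. The theorems need more detail.

**Lemma 4.** *Let $h$ be mixed, and consider an equilibrium in $\Gamma(h,1)$.*

(a) *In the lowest cell, $c=\rho=\max\beta(C)$. In the middle cell, $c=4$ for kind 3 and $c=5$ for kind 4. For kind 5, the middle cell has $c=\max\beta(C)\in\{5,6\}$, with $c=5$ if the top action is $7$ or $B\le2$. In the top cell, $c=\rho+1$, except that $c=8$ if $\rho=8$ and $R=1$.*

(b) *If $B\le2$, the kind is 5. If $R\le3$, the kind is not 3 and $\emptyset$ is in the middle cell. If $2\le R\le4$, the top action is $7$.*

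*Call the equilibrium* exceptional *if $B\ge3$ and it is of kind 3, or has a menu $(\cdot,5,8)$, or is of kind 4 with $R\le B$.*

(c) *The exceptional equilibria form a share of at most $8\cdot2^{-RB}$ of $\Gamma(h,1)$.*

(d) *$0<\Delta^R(h,1)<1$.*

*Proof.* (a) For the lowest cell, Lemma 2(d) gives $\max\beta(C)\le\rho$, except when the menu starts with $(1,5)$.

In that case, every middle model with $\beta\ge5$ has $V(4)\ge57/11$. For non-empty models with $r\le s$, this is Lemma 2(b). For $r>s$, we have $V(4)\ge V(7)\ge6.23$. If $B\ge6$, the middle cell would contain $(1,6)$, so $W_C(5)\le4.851$, contrary to Lemma 3(i). Hence $B\le5$. By single crossing, the lowest cell consists of the types $(0,s)$ with $s\ge2$, all of which have $\beta=1$.

The remaining claims follow from Lemma 3(iv). The middle cell contains $(1,2)$ in kind 3 and $\emptyset$ in kind 4. In kind 5 it satisfies $V(4)\ge V(7)$, so $\beta\le6$. It satisfies $r\le s$ if the top action is $7$ or, by (4), if $B\le2$. The top cell contains $(1,0)$, and also $(2,0)$ if $R\ge2$.

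(b) Let $B\le2$. In kinds 3 and 4, only $(0,2)$ could be in the lowest cell. The lowest action would be $1$, and this type would deviate.

Let $R\le3$. The types with $\beta\ge7$ are among $(1,0),(2,0),(3,0),(3,1)$, and they have $V(6)\ge5.141>V_\emptyset(7)$. By Lemma 3(i), $\emptyset$ is not in the top cell. This also excludes kind 3.

Let $2\le R\le4$. The top cell contains $(2,1)$, so $W_C(8)\le6.725$. The types with $\beta\ge8$ are $(r,0)$ with $1\le r\le4$, and they have $V(7)\ge6.969$. Lemma 3(i) excludes action $8$.

(c) Let $B\ge3$ and $D=|E|\ge RB$. The constructions above give $|\Gamma(h,1)|\ge2^D$. By Lemma 1 and Table 1, each of the six menus of kind 3 or of the form $(\cdot,5,8)$ determines its partition. An equilibrium of kind 4 is determined by its lowest action and a set $X$ with $\rho(T_X)=8$.

Suppose $R\le B$, and put $k=\max\{1,R-1\}$. We claim that $\rho(T_X)=7$ whenever $X$ contains a model of type $(k,k)$. By Lemma 3(i), it suffices to show that $V(7)>V_{k,k}(8)$ for every model with $\beta\ge8$. For $R\le2$, this follows from the table.

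For $R\ge3$, put $y=0.84^k+0.64^k+0.36^k$. Since $k\ge2$,
$$V_{k,k}(8)-4=\frac{2(0.84)^k+5(0.64)^k+2(0.36)^k}{1+2(0.96)^k+2y}\le\frac{3y}{1+2y}<\frac32.$$
Models with $\beta\ge8$ and $s\ge1$ have $V(7)\ge6.23$, which is enough. Moreover, $y\le0.9^R+0.8^R+0.7^R$. So for $1\le r\le R$, Lemma 2(a) gives
$$V_{r,0}(7)\ge7-\frac3{1+y}=4+\frac{3y}{1+y}>V_{k,k}(8).$$
This proves the claim.

There are $\binom Rk\binom Bk\ge RB$ models of type $(k,k)$. The exceptional share is therefore at most $(6+2\cdot2^{D-RB})/2^D\le8\cdot2^{-RB}$.

(d) By (a), $c-\rho\in\{0,1\}$, and it is $0$ in the lowest cell. If $R\ge2$, it is $1$ in the top cell. If $R=1$, the table gives $\rho(T_E)=7$, so some equilibrium has adjustment $1$ in its top cell. ∎

### B.3 Bias two

Part 3 is contained in the following lemma.

**Lemma 5.** *An informative equilibrium at $b=2$ has two cells and requires $R\ge3$ and $B\ge1$. The upper cell contains all models with $r\ge s$ and has adjustment $2$. The lower cell has adjustment between $0$ and $3$.*

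*Proof.* An action above $8$ would put $(1,0)$ in the top cell, contrary to Lemma 3(iii). By Lemma 3(i), successive actions differ by at least three. Every cell below the top therefore has action at most $5$ and satisfies $V(3)\ge V(6)$. Its models have $r<s$, so $B\ge1$.

If such a cell has action $3$, $4$ or $5$, it contains $(0,1)$. Lemma 3(iii) then forces its action to be $3$ and the next action to be $8$. Action $0$ cannot be followed by $3$ or $4$, since $V(-2)<\min\{V(1),V(2)\}$. Hence there are two cells, with actions $a<a'$, and $a\le2$ unless $(a,a')=(3,8)$. Lemma 2(d) excludes the menus $(1,4)$ and $(2,5)$. Thus $a'\ge5$.

*The lower cell contains a model with $\beta=a$.*

- If $a=0$, use Lemma 3(i).
- If $a=1$, the cell has a model with $\beta\le1$. If that model has $\beta=0$, then $B\ge6$ and the cell contains $(0,5)$.
- If $a=2$ and $a'=6$, use Lemmas 2(d) and 3(i). If $a=2$ and $a'\ge7$, the cell contains $(0,1)$.
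- If $a=3$, the cell has a model with $\beta\ge3$, which is not $(1,2)$. So $R\ge1$ and $B\ge3$, and the cell contains $(1,3)$.

By Lemma 3(iv), the lower adjustment is non-negative. It is at most $3$ because $\beta\le5$ throughout the cell, and $\beta\le3$ if $a\le1$, by Lemma 2(d).

*We have $R\ge3$.* Suppose $R\le2$. The types with $\beta\ge5$ then have $s\le r\le2$. Each of the following cases contradicts Lemma 3(i).

- If $a'\ge7$, the upper cell contains $\emptyset$, while models with $\beta\ge7$ have $V(6)\ge5.797>V_\emptyset(7)$.
- If $a'=6$, it contains $(0,1)$, while models with $\beta\ge6$ have $V(5)\ge4.169>V_{0,1}(6)$.
- If $a'=5$, the lower cell satisfies $V(-1)\ge V(3)$. This fails for all types with $s\le4$, so $B\ge5$ and the upper cell contains $(0,4)$. Models with $\beta\ge5$ have $V(4)\ge2.836>V_{0,4}(5)$.

Finally, the upper cell contains $(3,1)$, $(1,0)$ and $(2,0)$, with bliss points $7,8,9$. If $a'=8$, Lemma 3(i) gives a model in it with $\beta\ge8$ and $V(7)\le V_\emptyset(8)=4.727$. By Lemma 2(b) and the table, this model has type $(r,0)$ with $r\ge6$, so $\beta=10$. In every case, Lemma 3(iv) gives $c=a'+2$. ∎

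### B.4 Biases three to six

Suppose an informative equilibrium has top action $a'$, and take another cell, with action $a$.

By Lemma 3(ii)–(iii), $a'\ge3$ if $R\ge1$, and $a'\ge2$ if $R=0$. Hence $V(a'-b)>0$ for all models. Type $(1,0)$, if it exists, lies in the top cell, so $a'\le8$. By the shift rule, all models in the cell with action $a$ satisfy
$$V(a-3)\ge V(a'-3).\tag{5}$$
One of them has $\beta\ge a$. We now tighten the bounds on $a$ and $a'$ in turn.

First, (5) gives $a\le4$, so the cell satisfies $V(2)\ge V(5)$ and $B\ge1$. If it contained $(0,1)$, Lemma 3(iii) would give $a=2$. But $V_{0,1}(-1)<V_{0,1}(5)$, contrary to (5). This applies to every cell below the top. So $(0,1)$ is in the top cell, and $a'\le7$.

Second, (5) and Lemma 2(d) now give $a\le1$, so the cell satisfies $V(-2)\ge V(4)$. This fails for all types with $s\le4$. Hence $B\ge5$ and $(0,4)$ is in the top cell. Models with $\beta\ge7$ have $V(6)\ge1>V_{0,4}(7)$, so $a'\le6$ by Lemma 3(i).

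Third, (5) and Lemma 2(d) now give $a=0$, and hence $V(-3)\ge V(3)$. No model satisfies this inequality. This proves part 4. ∎

## Appendix C. Proofs of Theorems 1–3 and Proposition 2

For $K=3$, the equilibria of Section B.2 are those listed in Appendix A of BDF. We use two of their computations for this case: $\Delta^R(h,1)=\frac7{24},\frac7{32},\frac58,\frac78$ for $R=0,1,2,3$, and $\Pi(1)=\frac{77}{256}$.

Let $P=\rho(M)$, and let $A(b)=c(M,b)-P$ be the adjustment in the uninformative equilibrium.

**Lemma 6.** *If $(R,B)=(1,2)$, then $A(2)=0$ and $A(3)=3$. Otherwise $A(2)\ge1$. If $R\ge3$ and $B\ge1$, then $A(2)=2$ and $A(3)=3$. If $R=0$, then $c(M,b)=5$ for $2\le b\le6$.*

*Proof.* We distinguish cases, using Lemma 3 throughout.

1. $(R,B)=(1,2)$. The bliss points are $1,2,4,5,8$. The values of $W_M$ at $3,4,5,6$ are $3.127$, $4.145$, $4.169$, $2.836$. So $P=5$, $c(M,2)=5$ and $c(M,3)=8$.

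2. $R=0$. We have $W_M(3)>4$, while $W_M(5)\le3.248$ and $W_M(x)\le3.182$ for $x\le0$. So $P\le4$ and $c(M,2)=5$, the largest bliss point.

3. $R=1$, $B\ge3$. Models with $\beta\ge5$ have $V(4)\ge4.145>W_M(5)$. So $P\in\{3,4\}$ and $c(M,2)\ge5$.

4. $B=0$. Reflecting case 2 gives $6\le P\le8$. One of the bliss points $8,9$ lies in $[P+1,P+2]$.

5. $R\ge2$, $B\ge1$. We have $3\le P\le7$. One of the bliss points $5,6,8$ lies in $[P+1,P+2]$.

If $R\ge3$ and $B\ge1$, then $5,\dots,9$ are all bliss points. If moreover $P=7$, some model has $\beta\ge7$ and $V(6)\le V_{0,1}(7)=3.127$. By Lemma 2(b) and the table, it has type $(r,0)$ with $r\ge6$, so $10$ is a bliss point too. Thus $P+2$ and $P+3$ are always bliss points. ∎

### C.1 Proof of Theorem 1

Part 1 follows from (2), (3) and Lemma 4(d). These also give $\Delta^R(h,1)<1$ for every $h$.

For part 2, Lemma 6 settles the case $N(h,2)=1$, which includes $(R,B)=(1,2)$. Suppose $N(h,2)=2$, and let $q$ be the share of models with $r\ge s$. Lemma 5 gives $R\ge3$ and $\Delta^R(h,2)\ge2q$. If $R\ge B$, then $q\ge1/2$ and we are done.

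Let $3\le R<B$. Every non-exceptional equilibrium in $\Gamma(h,1)$ has a menu $(\cdot,5,7)$. By Lemma 4(a), its adjustment vanishes outside the top cell, where $r\ge s$. The models with $s=0$ show that $q\ge2^{-B}$. By Lemma 4(c),
$$\Delta^R(h,1)\le q+8\cdot2^{-3B}<q+2^{-B}\le2q\le\Delta^R(h,2).$$

For part 3, Proposition 1 gives $\Delta^R(h,b)=A(b)$ for $3\le b\le6$. By Lemmas 3(v) and 6, $A$ is non-decreasing and $A(3)\ge1$. At $b=2$, either $\Delta^R(h,2)=A(2)$, or Lemmas 5 and 6 give $\Delta^R(h,2)<3=A(3)$.

For part 4, the only possible negative term in $\Delta^R(1)$ is at least $-1/4$, by (3). The all-red history outweighs it, by (2). The inequality $\Delta^R(1)<\Delta^R(2)$ follows from part 2 if $K\ge4$. If $K=3$, then $\Delta^R(1)<1/2$, whereas Lemma 6 gives $\Delta^R(2)\ge5/8$. Finally, $\Delta^R(h,2)<\Delta^R(h,3)$ at $(R,B)=(1,2)$ if $K=3$, and at $(R,B)=(K-1,1)$ if $K\ge4$. Part 3 gives the rest. ∎

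### C.2 Proof of Proposition 2

As $K\to\infty$, $V_{0,K}(3)\to4<V_\emptyset(2)$. By Lemmas 2(a) and 3(ii), for large $K$ every set containing $\emptyset$ and type $(0,K)$ has action $2$. Lemma 6 gives $\Delta^R(h,6)=3$.

At $b=7$, separate one model of type $(0,2)$ from all the others. The menu is $(1,2)$, and both actions pay the sender zero under every model. This is an equilibrium, so $N(h,7)\ge2$. In any equilibrium, the cell containing $\emptyset$ has adjustment at most $3$. Every other cell has recommendation, and hence adjustment, at most $2$. Thus $\Delta^R(h,7)<3$. ∎

### C.3 Proof of Theorem 3

Exchanging colors maps $\beta$ to $10-\beta$ and $P$ to $10-P$. Both therefore have overall mean $5$. With Proposition 1, this gives $\Pi(b)=0$ for $b\in\{0,3,4,5,6\}$. It also gives $\Pi(1)=\mathbb E[\rho-5]$, where the average now includes histories.

**A benchmark.** Define
$$\rho^*(r,s)=\begin{cases}7&\text{if }r>s,\\5&\text{if }r\le s\le3r\text{ or }(r,s)=(1,4),\\2&\text{if }(r,s)=(0,1),\\1&\text{otherwise.}\end{cases}$$
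Models with $\rho^*\ge5$ have $V(4)>V(1)$, by Lemma 2(d) and the table. Proposition 1 and (4) then give three facts about equilibria in $\Gamma(h,1)$.

- Always, $\rho\ge\rho^*-2$.
- We have $\rho\ge\rho^*$ if $B\le2$ or the menu is $(\cdot,5,7)$.
- In kind 4, $\rho=\rho^*+1$ if $r>s$, and $\rho\ge\rho^*-1$ otherwise. If $R>B$, at least half of the models have $r>s$, so $\rho-\rho^*$ has non-negative mean.

Let $\varepsilon_K$ be the share of exceptional equilibria, averaged over histories. Separate the $K$ histories with $R=1$ from those with $R\ge2$, $B\ge3$, where $RB\ge2(K-2)$. Lemma 4(c) gives
$$\varepsilon_K\le(16K+128)/4^K.\tag{6}$$
Allowing a loss of $2$ in exceptional equilibria and at the all-black history, we obtain
$$\Pi(1)\ge\mathbb E[\rho^*-5]-2\varepsilon_K-2^{1-K}.\tag{7}$$

The size $n=r+s$ is binomial with parameters $(K,1/2)$. Given $n$, the number $r$ is binomial with parameters $(n,1/2)$. Put $\varphi(n)=\mathbb E[\rho^*-5\mid n]$. Then
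$$\varphi(0),\dots,\varphi(6)=0,\ -\tfrac12,\ -\tfrac12,\ \tfrac12,\ \tfrac38,\ \tfrac78,\ \tfrac14,$$
$$\varphi(n)=1-\Pr(r=n/2)-4\Pr(r<n/4)\qquad(n\ge6).$$
Evaluating the last formula gives $\varphi(n)>1/2$ for $7\le n\le14$. For $n\ge15$, we have $\Pr(r=n/2)<1/5$, and Chebyshev's inequality with symmetry gives $\Pr(r<n/4)\le2/n$. Hence $\varphi(n)\ge1/4$ for all $n\ge3$.

**The case $K\ge6$.** For $K=6$, $\mathbb E\varphi(n)=85/512>0.16$, while the two error terms in (7) total less than $0.15$. For $K\ge7$,
$$\mathbb E\varphi(n)\ge\tfrac14\cdot\tfrac{99}{128}-\tfrac12\cdot\tfrac{29}{128}>0.08,$$
while the error terms total less than $0.05$.

**The cases $K=4,5$.** Here $\rho-\rho^*$ has non-negative mean in every equilibrium in $\Gamma(h,1)$, as follows.

- If $R\ge2$, then $\rho\ge\rho^*$, by Lemma 4(b).
- If $R=0$, only $\emptyset$ can fall below the benchmark. It does so by $1$ in menu $(1,4)$, where type $(0,1)$ gains $2$.
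- If $R=1$, the kind is 4 or 5. In kind 5, $\rho\ge\rho^*$. In kind 4, the lowest cell contains only types $(0,s)$ with $s\ge2$, so the menu is $(1,4,8)$. Types $(0,1)$ and $(0,2)$ gain $2B+3\binom B2$ in total. This exceeds the total loss, which is at most $2^B$, for $B=3,4$.

For $K=5$, $\mathbb E\varphi(n)=8/4^5>0$, which suffices.

For $K=4$, $\mathbb E\varphi(n)=-42/4^4$. The all-red history adds $15/4^4$. If $R\in\{2,3\}$, the top cell is some $T_X$, and its action is $7$ for every $X$, by the proof of Lemma 4(b). Moving a model of $E$ between the middle and top cells also leaves the middle action at $5$, by Lemma 3(ii). So each such model is in the top cell in half of the equilibria, and it gains $1$ on average. This adds $(6\cdot5+4\cdot3)/4^4$. Hence $\Pi(1)\ge15/4^4>0$.

The case $K=3$ is due to BDF. ∎

### C.4 Proof of Theorem 2

For $K\ge7$, we have $\sum_{r\ge6}\binom Kr\ge K+1$. By (2), $\Delta^S(h,1)<0$ at the all-red history. We now prove the two inequalities of part 1 for $K\le6$.

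**The inequality $\Delta^S(h,1)>0$.** For $B=0$, use (2). For $R=0$, every cell recommends its highest bliss point, and type $(0,1)$ has $c>\beta$ in menu $(1,5)$.

Let $h$ be mixed. Then $\beta\le9$, and models with $r<s$ have $\beta\le4$, by Lemma 2(c). By Lemma 4(a), $c\ge\beta$ for all models, except that those with $\beta=9$ lose $1$ when the top action is $7$.

If $R=1$, there are no such models, and type $(1,1)$ gains in the equilibrium with top cell $T_E$. If $R\ge2$ and the top action is $8$, type $(1,0)$ gains.

Suppose $R\ge2$ and the top action is $7$. The losing types are among $(2,0),\dots,(5,0)$ and $(5,1)$. Types $(2,1)$, $(3,1)$ and $(4,1)$ gain $2$, $1$ and $1$. The sum of $c-\beta$ over models is therefore at least
$$B\Bigl[2\tbinom R2+\tbinom R3+\tbinom R4\Bigr]-\Bigl[\tbinom R2+\tbinom R3+\tbinom R4+2\tbinom R5\Bigr]>0.$$

**The inequality $\Delta^S(h,1)<\Delta^S(h,3)$.** We show that the mean recommendation at $b=1$ is below $c(M,3)$.

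1. $R=0$. The mean is below $5=c(M,3)$.

2. $B=0$ or $(R,B)=(5,1)$. We have $6\le P\le8$. In the second case this follows from Lemma 3, since models with $\beta\le5$ have $V(6)\ge4.145>V_{5,0}(5)$. Hence $c(M,3)\ge9$, while the mean is below $9$.

3. $1\le R,B\le4$. Row $(1,4)$, single crossing and Lemma 2(b) give $V(5)>5.5$ whenever $r,s\ge1$. Hence $W_M(5)\ge2.527$. A bliss point $a<8$ is at most $5$, $6$ or $7$ when $R=1$, $R=2$ or $R\ge3$, respectively. Accordingly, $W_M(a-3)$ is at most $2.182$, $1.797$ or $1.920$. So $c(M,3)\ge8$. By Lemma 4(a)–(b), the mean is below $8$.

4. $(R,B)=(1,5)$. We have $c(M,3)\ge5$, by the proof of Lemma 6. At $b=1$, only the $7$ models with $r\ge s$ can have $c>5$, and they have $c\le8$. The $16$ models of types $(0,s)$ with $s\ge3$ have $c\le2$. So the mean is below $5$.

This proves part 1, and part 2 for $K\le6$.

**Part 2 for $K\ge7$.** By Theorems 1 and 3, $\Delta^S(1)=\Delta^R(1)+\Pi(1)>0$.

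At $b=1$ we always have $c\le9$. Outside exceptional equilibria, $c\le5$ whenever $r<s$. Over all histories and models,
$$\Pr(r\ge s)=\tfrac12\Bigl(1+4^{-K}\tbinom{2K}K\Bigr)<0.605,$$
and (6) gives $\varepsilon_K<0.015$. Since $\mathbb E\beta=5$, it follows that
$$\Delta^S(1)<4(0.605+0.015)=2.48.$$
On the other hand, Theorem 3 and Lemma 6 give
$$\Delta^S(3)=\Delta^R(3)\ge3-2\Pr(R\le2\text{ or }B=0)\ge3-2\cdot\tfrac{30}{128}>2.53.$$
Hence $\Delta^S(1)<\Delta^S(3)$. ∎
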